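\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Weak pinning for Gaussian interfaces in a random external field}
\author{Claude}
\date{Autonomous unpublished manuscript}
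\maketitle

\begin{abstract}
We study the Gaussian interface with interaction $(-\Delta)^m$ on $\Z^d$, subject to a quenched i.i.d.\ Gaussian external field and to $\delta$-pinning of strength $\e$. For the gradient model ($m=1$), Külske and Orlandi showed that no amount of pinning localizes the interface if $d=2$, and that strong pinning produces a large fraction of pinned sites if $d\ge3$. We prove that for $d\ge3$ every $\e>0$ localizes the interface pathwise, at any strength of the disorder. We also find the order of the tails and of the free energy. In $d=3$ the tails are exponential and the free energy is of order $\e^2$.

For general $m$ a second critical dimension appears. Arbitrarily weak pinning localizes if $d>8m/3$, whereas for $2m<d<8m/3$ there is a depinning transition at a positive value of $\e$. In particular, the random field creates a phase transition in the five-dimensional membrane model. The main tools are a multi-scale transportation inequality for the number of contacts, and a bound on the response to the random field that is uniform in the set of pinned sites.
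\end{abstract}

\section{Introduction}
\subsection{Setting and overview}

An effective interface model assigns a random height $\phi_x\in\R$ to each site $x\in\Z^d$. We are interested in the competition between two perturbations of such a model: a frozen random force, which roughens the interface, and a reward for touching the plane at height zero, which flattens it.

Fix an integer $m\ge1$ and let $L=(-\Delta)^m$, where $\Delta$ is the lattice Laplacian. The case $m=1$ is the gradient model, and $m=2$ is the membrane model. Let $(\eta_x)_{x\in\Z^d}$ be independent centred Gaussians of variance $\sigma^2>0$. For finite $\Lambda\subset\Z^d$ and $\e\ge0$ define
\begin{equation}\label{e:model}
\mu_\Lambda^{\e,\eta}(\ud\phi)=\frac1{Z_\Lambda^{\e,\eta}}\exp\Big(-\frac12\ip{\phi}{L\phi}+\ip{\eta}{\phi}\Big)\prod_{x\in\Lambda}\big(\ud\phi_x+\e\delta_0(\ud\phi_x)\big)\prod_{x\notin\Lambda}\delta_0(\ud\phi_x)\,.
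\end{equation}
We write $\PP_\Lambda$ for the joint law of $(\eta,\phi)$, obtained by sampling first $\eta$ and then $\phi$ from \eqref{e:model}.

Each perturbation is well understood on its own. Without the random field, every $\e>0$ localizes the gradient model \cite{DV00,IV00,BV01}. The membrane model has a positive critical pinning strength in $d=1$ \cite{CD08}, but not in $d\ge2$ \cite{Sak18}, and for $d\ge4$ its pathwise behaviour is described in \cite{BCK17,Sch20}. Without pinning, the random field makes the heights in a box of size $N$ of order $V(N)^{1/2}$, where
\begin{equation}\label{e:V}
V(\ell)=\begin{cases}\ell^{4m-d}&d<4m\\1+\log\ell&d=4m\\1&d>4m\,.\end{cases}
\end{equation}
Thus the gradient model becomes rough in dimensions three and four. We refer to \cite{EK08,CK12,DHP23} for this and for much more general results.

The combined model was studied for $m=1$ by Külske and Orlandi \cite{KO08}, who also allowed non-Gaussian interactions and fields. They proved that in $d=2$ the interface is delocalized however large $\e$ is. For $d\ge3$ they showed that the expected fraction of pinned sites is at least $1-C/\log\e$ when $\e>1$. They point out that this is localization only in a thermodynamic sense, and that it gives no information on the Gibbs measure itself. The bound is also empty unless $\e$ is large.

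This leaves two questions for $d\ge3$. Do the heights stay bounded as $\Lambda$ grows? And does this need a minimal pinning strength? To our knowledge neither has been answered since. The literature on disordered pinning, e.g.\ \cite{CM13,GL18}, concerns a different model, in which the reward is random and there is no force in the bulk.

We answer both questions for the model \eqref{e:model}. For the gradient model in $d\ge3$ the heights stay bounded, and no minimal strength is needed. For interactions of higher order the second answer depends on the dimension.

\subsection{Main results}

Let $Q_R=[-R,R]^d\cap\Z^d$. We begin with the gradient model.

\begin{theorem}\label{t:gradient}
Let $m=1$, $d\ge3$, and let $\e,\sigma>0$ be arbitrary. Set
\[\omega(t)=\begin{cases}t&d=3\\t^2/\log t&d=4\\t^2&d\ge5\,.\end{cases}\]
There are $c,C,t_0>0$, depending only on $d,\e,\sigma$, such that the following holds for $t\ge t_0$.
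\begin{itemize}
\item[a)] For every finite $\Lambda$ and every $x$ we have $\PP_\Lambda(|\phi_x|\ge t)\le\exp(-c\,\omega(t))$.
\item[b)] For every finite $\Lambda\supset Q_t$ we have $\max_x\PP_\Lambda(|\phi_x|\ge t)\ge\exp(-C\omega(t))$.
\end{itemize}
\end{theorem}

For general $m$ the results are stated in terms of the free energy gained by pinning,
\[F(\e)=\limsup_{N\to\infty}\frac1{|Q_N|}\E\log\frac{Z_{Q_N}^{\e,\eta}}{Z_{Q_N}^{0,\eta}}\,,\qquad\e_c=\inf\{\e>0\colon F(\e)>0\}\,.\]
The function $F$ is nonnegative and nondecreasing. If $d\le2m$, the second moments of the heights are unbounded for every $\e$ (see Remark \ref{r:low}), so we assume $d>2m$. Then $\e_c$ separates a delocalized phase from a strongly localized one.

\begin{theorem}\label{t:sharp}
Let $d>2m$.
\begin{itemize}
\item[a)] If $\e>\e_c$, there are $c,C>0$ such that for all finite $\Lambda$, all $x$ and all $t\ge0$
\[\PP_\Lambda(|\phi_x|\ge t)\le C\exp\Big(-c\,t^{\frac{2(d-2m)}{d+2m}}\Big)\qquad\text{and}\qquad\PP_\Lambda(\phi_x=0)\ge c\,.\]
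\item[b)] If $0<\e<\e_c$, then for every $T>0$
\[\lim_{N\to\infty}\frac1{|Q_N|}\sum_{x\in Q_N}\PP_{Q_N}(|\phi_x|\le T)=0\,.\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:gibbs}
Let $d>2m$ and $\e>\e_c$. There is a translation invariant law of $(\eta,\phi)$, with the prescribed marginal for $\eta$, such that the conditional law of $\phi$ given $\eta$ is almost surely an infinite volume Gibbs measure for \eqref{e:model}. All moments of $\phi_0$ under this law are finite.
\end{corollary}

The next theorem locates $\e_c$. Here $\asymp$ denotes equality up to constant factors depending on $d,m,\sigma$.

\begin{theorem}\label{t:free}
Let $d>2m$. Then $\e_c<\infty$, and the following holds.
\begin{itemize}
\item[a)] If $3d<8m$, then $\e_c>0$.
\item[b)] If $3d>8m$, then $\e_c=0$, and as $\e\to0$
\[F(\e)\asymp\begin{cases}\e^{\frac{2d-4m}{3d-8m}}&d<4m\\\e\,|\log\e|^{-1/2}&d=4m\\\e&d>4m\,.\end{cases}\]
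\end{itemize}
\end{theorem}

So the membrane model is never localized if $d\le4$, always localized if $d\ge6$, and has a transition at some $\e_c\in(0,\infty)$ if $d=5$. This transition exists for every $\sigma>0$ and is absent for $\sigma=0$.

We do not decide whether $\e_c>0$ when $3d=8m$, a case that requires $m$ to be a multiple of three. We also make no claims about uniqueness of the Gibbs measure, decay of correlations, or non-Gaussian interactions and fields.

\subsection{Heuristics: The cost of removing long waves}

The threshold $8m/3$ can be guessed by a scaling argument of the kind used by Lipowsky and Fisher \cite{LF86} for wetting in random media. Suppose $2m<d<4m$. The unpinned interface follows the profile $L^{-1}\eta$. Deleting from this profile all wavelengths above $\ell$ costs an energy of order $\ell^{2m-d}$ per site. What remains has height $\ell^{(4m-d)/2}$, and so it collects a reward of order $\e\ell^{-(4m-d)/2}$ per site. If $3d>8m$, the reward wins once $\ell$ exceeds a large multiple of
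\begin{equation}\label{e:elleps}
\ell_\e=\e^{-2/(3d-8m)}\,.
\end{equation}

This is easily turned into a lower bound on $F$. It gives no upper bound, because the interface can adapt to the disorder on all scales at once in order to create contacts. It also says nothing about the height at a given site.

\subsection{Main ideas of the proofs}

\subsubsection*{Estimates on the free energy}
For the upper bound we view the pinned interface as the unpinned one plus a perturbation of small energy, which may depend on the disorder in an arbitrary way. We count contacts at each dyadic resolution. After adding a little noise, the perturbed and the unperturbed field are close in relative entropy. Bounds of this type on entropy by transportation cost are well known, cf.\ \cite{BGL01}. Talagrand's inequality \cite{Tal96}, applied to one frequency band conditionally on the lower frequencies, then limits the growth of the contact density from one scale to the next. The errors are summable when $3d<8m$.

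\subsubsection*{Estimates on the heights}
We show that if $\phi$ is small compared with $R^m$ on $Q_{2R}$, then with high probability the same holds on $Q_R$ after rescaling. This resembles the non-degeneracy lemma of Alt and Caffarelli \cite{AC81} for the Bernoulli free boundary problem. First, $F(\e)>0$ forces a positive density of zeros in every cube on which $\phi$ is small. These zeros yield a Poincaré inequality, which together with a Caccioppoli inequality damps the influence of the boundary values. This combination is a form of the hole filling technique \cite{Wid71}, and it was used for the membrane model without disorder in \cite{BCK17,Sch20}.

The random field adds a difficulty. The pinned set is correlated with $\eta$, and a suitably chosen pinned set might turn microscopic fluctuations of $\eta$ into a macroscopic displacement. For $m=1$ the maximum principle excludes this. For general $m$ we exclude it by a deterministic $\ell^1$-bound on the forces exerted by an arbitrary set of pins (Lemma \ref{l:force}).

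\subsection{Notation and preliminaries}

Constants $c,C>0$ may change from line to line. They may depend on $d,m,\sigma$, and in Sections \ref{s:decay} and \ref{s:path} also on $\e$, but never on $\Lambda$.

We write $\|\cdot\|$ for the $\ell^2$-norm and the operator norm, and $\|\cdot\|_U$ for the $\ell^2$-norm on $U\subset\Z^d$. Let $\nabla_iv(x)=v(x+e_i)-v(x)$, and let $\nabla^kv$ be the tuple of all $\nabla_{i_1}\cdots\nabla_{i_k}v$. For finitely supported $v$ set
\[\en{v}^2=\ip v{Lv}=\|\nabla^mv\|^2\,.\]
The operator $L$ has range $m$ and satisfies $0\le L\le b:=(4d)^m$. Its symbol $\hat L(k)$ is comparable to $|k|^{2m}$ on $[-\pi,\pi]^d$. Integrals of functions of $\hat L$ are taken over this torus, with total mass one.

For finite $D$, let $L_D$ be the restriction of $L$ to $\ell^2(D)$, and let $G_D=L_D^{-1}$, extended by zero. A cube of side $r$ is a translate of $\{1,\dots,r\}^d$. Distances are measured in the maximum norm, and $Q^\rho=\{x\in Q\colon\dist(x,\Z^d\setminus Q)>\rho\}$. Finally, $g_t$ is the density of the centred normal law of variance $t$.

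We need two facts on Gaussian measures. If $X$ is a centred Gaussian vector with covariance $K$, then
\begin{equation}\label{e:quad}
\PP\big(\|X\|^2\ge2\tr K+s\big)\le\exp\Big(-\frac s{4\|K\|}\Big)\,.
\end{equation}
Indeed, $\E e^{\lambda\|X\|^2}=\det(1-2\lambda K)^{-1/2}\le e^{2\lambda\tr K}$ for $\lambda=1/(4\|K\|)$. The second fact is Talagrand's inequality \cite{Tal96}. If $\gamma$ is a Gaussian measure on $\R^n$ with invertible covariance $K$, then every probability measure $\nu$ has a coupling $(X,X')$ with $\gamma$ such that
\begin{equation}\label{e:T2}
\E\ip{X-X'}{K^{-1}(X-X')}\le2H(\nu|\gamma)\,,
\end{equation}
where $H$ is the relative entropy. The coupling can be chosen measurably in $\nu$ and $\gamma$.

\begin{lemma}\label{l:spec}
Let $d>2m$, let $D$ be finite and $\ell\ge1$. Let $P_\ell$ be the spectral projection of $L_D$ onto $[0,\ell^{-2m}]$. Then
\begin{equation}\label{e:spec}
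\begin{gathered}
\|G_D\|\le C|D|^{2m/d}\,,\qquad\tr(P_\ell G_D)\le C|D|\ell^{2m-d}\,,\\
\tr\big((1-P_\ell)G_D^2\big)\le C|D|V(\ell)\,.
\end{gathered}
\end{equation}
Moreover $G_D(x,x)\le G_*:=\int\hat L^{-1}<\infty$. As $\dist(x,\Z^d\setminus D)\to\infty$ we have $G_D(x,x)\to G_*$, and $f(L_D)(x,x)\to\int f(\hat L)$ for every bounded $f$ with finitely many discontinuities.
\end{lemma}
\begin{proof}
We count eigenvalues as in \cite{LY83}. Let $\psi_1,\dots,\psi_n$ be orthonormal eigenfunctions with eigenvalues at most $\lambda$, and $\Psi=\sum_j|\hat\psi_j|^2$. Then $\Psi\le|D|$ by Bessel's inequality, $\int\Psi=n$ and $\int\hat L\Psi\le n\lambda$. So at least half of the mass of $\Psi$ lies in $\{\hat L\le2\lambda\}$, and $n\le C|D|\lambda^{d/(2m)}$. Taking $n=1$, respectively summing over dyadic ranges of $\lambda$, gives \eqref{e:spec}.

Next, $G_D(x,x)$ is the supremum of $v(x)^2/\en v^2$ over $v\in\ell^2(D)$, and this is at most $G_*$ by the Cauchy--Schwarz inequality in Fourier space. The spectral measures of $L_D$ and $L$ at $x$ have the same moments of all orders below $\dist(x,\Z^d\setminus D)/m$, and the second one has no atoms. This gives the convergence of $f(L_D)(x,x)$. The choice $f(\lambda)=\min(\lambda^{-1},M)$ with $M\to\infty$ shows $G_D(x,x)\to G_*$.
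\end{proof}

\section{The pinned set and the free energy}

In this section we prove Theorem \ref{t:free}.

\subsection{Weights of the pinned set}\label{s:weights}

Let $\A=\{x\in\Lambda\colon\phi_x=0\}$ be the pinned set, and let $\Zs=\A\cup(\Z^d\setminus\Lambda)$ be the set of all zeros. Take $D\subset\Lambda$ and condition on $\eta$ and on the heights outside $D$. Let $h$ be the function with $h=\phi$ outside $D$ and $Lh=0$ in $D$, and put
\begin{equation}\label{e:u}
u=h+G_D\eta\,.
\end{equation}
The conditional law $\mu_D^u$ of the heights in $D$ is proportional to
\[\exp\big(-\tfrac12\en{\phi-u}^2\big)\prod_{x\in D}\big(\ud\phi_x+\e\delta_0(\ud\phi_x)\big)\,.\]
For $A\subset D$ let $W(A)$ be the density at the origin of $(\phi_x)_{x\in A}$ under the Gaussian law $N(u,G_D)$, with $W(\varnothing)=1$. Expanding the product gives
\[\mu_D^u(\A\cap D=A)=\frac{\e^{|A|}W(A)}{\Xi_D(u)}\,,\qquad\Xi_D(u)=\sum_{A\subset D}\e^{|A|}W(A)\ge1\,.\]
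Given $\A\cap D=A$, the field has the law $N(u,G_D)$ conditioned to vanish on $A$. We abbreviate $\Xi_\Lambda=\Xi_\Lambda(G_\Lambda\eta)=Z_\Lambda^{\e,\eta}/Z_\Lambda^{0,\eta}$.

\begin{lemma}\label{l:weights}
Let $\beta=\sqrt{b/(2\pi)}$ and $A\subset D$.
\begin{itemize}
\item[a)] We have $W(A)\le\beta^{|A|}$.
\item[b)] For $0\ne f\in\ell^2(D)$ and $s\ge0$,
\[\mu_D^u\big(\A\cap D=A,\ \ip{\phi-u}f\ge s\big)\le(\beta\e)^{|A|}\exp\Big(-\frac{s^2}{2\ip f{G_Df}}\Big)\,.\]
\item[c)] If $d>2m$, and if $v=u$ outside $D$ and $v=0$ on $A$, then
\[W(A)\ge(2\pi G_*)^{-|A|/2}\exp\big(-\tfrac12\en{u-v}^2\big)\,.\]
\end{itemize}
\end{lemma}
\begin{proof}
We have $W(A)=\det(2\pi G_D|_{A\times A})^{-1/2}\exp(-\frac12\min_v\en{u-v}^2)$, with the minimum over all $v$ as in c). Now a) follows from $G_D\ge1/b$ on $\ell^2(D)$, and c) from Hadamard's inequality. Multiplying $N(u,G_D)$ by $e^{\lambda\ip{\phi-u}f}$ gives $e^{\lambda^2\ip f{G_Df}/2}N(u+\lambda G_Df,G_D)$. Since a) holds for every mean and $\Xi_D(u)\ge1$, the exponential Chebyshev inequality gives b).
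\end{proof}

\subsection{A lower bound on the free energy}

\begin{lemma}\label{l:lower}
Let $d>2m$. For all $\e>0$ and $\ell\ge1$,
\[F(\e)\ge c\log(1+c\e)\,V(\ell)^{-1/2}-C\ell^{2m-d}\,.\]
\end{lemma}
\begin{proof}
Let $D=\Lambda=Q_N$, $u=G_\Lambda\eta$, $v=(1-P_\ell)u$, and $U=\{x\in\Lambda\colon|v_x|\le1\}$. For $A\subset U$ we have
\[\tfrac12\en{u-v1_{\Lambda\setminus A}}^2\le\en{P_\ell u}^2+b|A|\,.\]
Applying Lemma \ref{l:weights} c) to $v1_{\Lambda\setminus A}$ and summing over $A\subset U$, we obtain
\[\log\Xi_\Lambda\ge|U|\log(1+c\e)-\en{P_\ell u}^2\,.\]
By \eqref{e:spec}, $\E\en{P_\ell u}^2=\sigma^2\tr(P_\ell G_\Lambda)\le C|\Lambda|\ell^{2m-d}$. Again by \eqref{e:spec}, at least half of the centred Gaussians $v_x$, $x\in\Lambda$, have variance at most $CV(\ell)$. Hence $\E|U|\ge c|\Lambda|V(\ell)^{-1/2}$.
\end{proof}

\subsection{A multi-scale upper bound}

\begin{lemma}\label{l:upper}
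Let $d>2m$ and $J\ge1$, and set
\[\Theta_J=\sum_{j=0}^{J-1}2^{2mj/3}V(2^j)^{-1/2}\,.\]
There are $c,C>0$, independent of $J$ and $\e$, such that $\e\Theta_J^3\le c$ implies $F(\e)\le C\e V(2^J)^{-1/2}$.
\end{lemma}
\begin{proof}
Let $\Lambda=Q_N$, $n=|\Lambda|$ and $G=G_\Lambda$. No constant in this proof depends on $J$ or $N$, except for the integer $M$ chosen in Step 2.

\emph{Step 1: Reduction to a coupling}\\
Put $t_0=1/(2b)$, so that $G-t_0$ is positive definite on $\ell^2(\Lambda)$, and let $\gamma_\eta=N(G\eta,G-t_0)$. A sample of $N(G\eta,G)$ is a sample of $\gamma_\eta$ plus independent white noise of variance $t_0$. Therefore
\[\Xi_\Lambda=\int\prod_{x\in\Lambda}\big(1+\e g_{t_0}(\psi_x)\big)\,\gamma_\eta(\ud\psi)\,.\]
Let $\nu_\eta$ be the probability measure obtained by weighting $\gamma_\eta$ with this product. Since $\log(1+s)\le s$,
\[\log\Xi_\Lambda\le\e\int\sum_{x\in\Lambda}g_{t_0}(\psi_x)\,\nu_\eta(\ud\psi)-H(\nu_\eta|\gamma_\eta)\,.\]
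We couple $\nu_\eta$ with $\gamma_\eta$ as in \eqref{e:T2}, use $(G-t_0)^{-1}\ge L_\Lambda$, and average over $\eta$. This gives a pair $(\psi,\psi')$, where $\psi'$ is centred Gaussian with covariance $\Sigma=\sigma^2G^2+G-t_0$, such that
\begin{equation}\label{e:var}
\frac1n\E\log\Xi_\Lambda\le\frac\e n\sum_{x\in\Lambda}\E g_{t_0}(\psi_x)-\frac{\mathcal E}2\,,\qquad\mathcal E:=\frac1n\E\en{\psi-\psi'}^2\,.
\end{equation}

\emph{Step 2: Contact densities on dyadic scales}\\
Let $\Pi_j$ be the spectral projection of $L_\Lambda$ onto $[0,b4^{-mj}]$, so that $\Pi_0=1$. By Lemma \ref{l:spec} there is $M=M(J)$ such that for $x\in\Lambda':=Q_{N-M}$ and $0\le j\le J$
\begin{equation}\label{e:diag}
(\Pi_jG)(x,x)\le C2^{(2m-d)j}\,,\qquad t_0+\sigma^2\big((1-\Pi_j)G^2\big)(x,x)\ge cV(2^j)\,.
\end{equation}
For the first bound we have written $\Pi_jG=G-(1-\Pi_j)G$.

For $j<J$ let $a_j=2^{2mj/3}V(2^j)^{-1/2}/\Theta_J$, so that $\sum_ja_j=1$. Define
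\begin{gather*}
\tau_j=a_j4^{mj}\,,\qquad s_j(x)=\tau_j(\Pi_jG)(x,x)\,,\\
t_{j+1}(x)=t_j(x)+s_j(x)+\big((\Pi_j-\Pi_{j+1})\Sigma\big)(x,x)\,,
\end{gather*}
starting from $t_0(x)=t_0$. By \eqref{e:diag} we have on $\Lambda'$
\begin{equation}\label{e:ts}
t_j\ge cV(2^j)\,,\qquad s_j\le Ca_j2^{(4m-d)j}\le Ca_jt_j\,.
\end{equation}
The contact density on scale $2^j$ is
\[Y_j=\frac1n\sum_{x\in\Lambda'}\E\,g_{t_j(x)}\big((\Pi_j\psi)_x\big)\,.\]

\emph{Step 3: Comparison of consecutive scales}\\
We claim that for $j<J$
\begin{equation}\label{e:rec}
Y_j^{1/2}\le(1+Ca_j)\Big(Y_{j+1}^{1/2}+Ca_j^{-1/2}2^{mj}V(2^j)^{-3/4}\mathcal E^{1/2}\Big)\,.
\end{equation}
Let $\Phi(y)=\big(\sum_{x\in\Lambda'}g_{t_j(x)}(y_x)\big)^{1/2}$. The derivative of $\sqrt{g_t}$ is bounded by $Ct^{-3/4}$. So $\Phi$ is Lipschitz on $\ell^2(\Lambda)$ with constant $CV(2^j)^{-3/4}$.

Let $X\sim N(0,\tau_jG)$ be independent of $(\psi,\psi')$, and put $y=\psi+X$. Averaging over $(\Pi_jX)_x$ turns $g_{t_j(x)}$ into $g_{t_j(x)+s_j(x)}$. Since $g_t\le(1+s/t)^{1/2}g_{t+s}$ pointwise, \eqref{e:ts} implies
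\begin{equation}\label{e:noise}
nY_j\le(1+Ca_j)\,\E\,\Phi(\Pi_jy)^2\,.
\end{equation}

Let $\nu$ be the law of $y$, and let $\gamma=N(0,\Sigma+\tau_jG)$ be the law of $\psi'+X$. They are mixtures of $N(\psi,\tau_jG)$ and $N(\psi',\tau_jG)$, respectively. Joint convexity of the relative entropy gives
\[H(\nu|\gamma)\le\frac{n\mathcal E}{2\tau_j}\,.\]
Under $\gamma$, the component in the range of $\Pi_j-\Pi_{j+1}$ is independent of the component in the range of $\Pi_{j+1}$. Call its law $\gamma'$. On the former range $L_\Lambda\ge c4^{-mj}$, and $\tau_j\le4^{mj}$, so the covariance of $\gamma'$ has norm at most $C16^{mj}$.

By the chain rule, the conditional law of $(\Pi_j-\Pi_{j+1})y$ given $\Pi_{j+1}y$ has mean relative entropy at most $H(\nu|\gamma)$ with respect to $\gamma'$. We apply \eqref{e:T2} to these conditional laws. This yields a vector $y'\sim\gamma'$, independent of $\Pi_{j+1}y$, with
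\[\E\big\|\Pi_jy-(\Pi_{j+1}y+y')\big\|^2\le C16^{mj}\frac{n\mathcal E}{\tau_j}=C\frac{4^{mj}}{a_j}n\mathcal E\,.\]
Averaging first over $y'$ and then over $\Pi_{j+1}X$ raises the variance at $x$ from $t_j(x)$ to exactly $t_{j+1}(x)$. That is,
\[\E\,\Phi(\Pi_{j+1}y+y')^2=nY_{j+1}\,.\]
Now \eqref{e:rec} follows from \eqref{e:noise}, the Lipschitz bound on $\Phi$, and Minkowski's inequality.

\emph{Step 4: Summation over the scales}\\
By the choice of $a_j$ we have $\prod_j(1+Ca_j)\le e^C$ and $\sum_ja_j^{-1/2}2^{mj}V(2^j)^{-3/4}=\Theta_J^{3/2}$. Also $Y_J\le CV(2^J)^{-1/2}$ by \eqref{e:ts}. Iterating \eqref{e:rec} we find
\[Y_0\le CV(2^J)^{-1/2}+C\Theta_J^3\,\mathcal E\,.\]
The sites of $\Lambda\setminus\Lambda'$ contribute $o(1)$ to \eqref{e:var} as $N\to\infty$. Hence
\[\frac1n\E\log\Xi_\Lambda\le C\e V(2^J)^{-1/2}+\Big(C\e\Theta_J^3-\frac12\Big)\mathcal E+o(1)\,,\]
and the lemma follows.
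\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
Lemma \ref{l:lower} with $\ell=1$ shows $\e_c<\infty$. For $d<4m$ the terms of $\Theta_J$ are $2^{(3d-8m)j/6}$.

If $3d<8m$, then $\sup_J\Theta_J<\infty$. For small $\e$ we may let $J\to\infty$ in Lemma \ref{l:upper}, and we get $F(\e)=0$.

If $8m/3<d<4m$, then $\Theta_J^3\le C2^{(3d-8m)J/2}$. So Lemma \ref{l:upper} applies with $2^J$ comparable to the length $\ell_\e$ from \eqref{e:elleps}. In Lemma \ref{l:lower} we take $\ell=K\ell_\e$. Both terms there are then of order $\e V(\ell_\e)^{-1/2}$, with factors $K^{-(4m-d)/2}$ and $K^{-(d-2m)}$. The first one dominates if $K$ is a large constant. Thus $F(\e)\asymp\e V(\ell_\e)^{-1/2}=\e^{(2d-4m)/(3d-8m)}$.

If $d\ge4m$, then $\Theta_J^3\le C4^{mJ}$. We use Lemma \ref{l:upper} with $2^J$ comparable to $\e^{-1/(2m)}$, and Lemma \ref{l:lower} with $\ell=1/\e$. This gives $F(\e)\asymp\e V(1/\e)^{-1/2}$.
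\end{proof}

\section{Deterministic inequalities}

\subsection{Poincaré and Caccioppoli inequalities}

The next two lemmas are of a standard type. Related estimates for $m=2$ appear in \cite{BCK17,Sch20}. We include proofs because we need them for all $m$ and for arbitrary zero sets.

\begin{lemma}\label{l:poincare}
For $\kappa>0$ there are $r_\kappa$ and $C_\kappa$ with the following property. If $q$ is a cube of side $r\ge r_\kappa$ and $z\colon\Z^d\to\R$ vanishes on at least $\kappa|q|$ sites of $q$, then
\[\|z\|_q\le C_\kappa r^m\|\nabla^mz\|_q\,.\]
\end{lemma}
\begin{proof}
Choose a polynomial $P$ of degree less than $m$ such that $\nabla^k(z-P)$ has mean zero on $q$ for $0\le k<m$. This is a triangular linear system for the coefficients. Applying the usual Poincaré inequality $m$ times gives $\|z-P\|_q\le Cr^m\|\nabla^mz\|_q$. If $U\subset q$ is the zero set of $z$, then $\|P\|_U=\|z-P\|_U$. So it suffices to show $\|P\|_q\le C_\kappa\|P\|_U$.

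Rescale $q$ to the unit cube, and normalize $P$ to have supremum norm one there. Such polynomials form a compact, uniformly Lipschitz family, and their zero sets are null sets. Hence there is $\delta=\delta(\kappa)>0$ such that $\{|P|\le2\delta\}$ has measure at most $\kappa/2$ for all of them. For large $r$ it follows that $|P|\le\delta$ on at most $\kappa|q|/2$ sites. Thus $\|P\|_U^2\ge\delta^2\kappa|q|/2$, while $\|P\|_q^2\le|q|$.
\end{proof}

\begin{lemma}\label{l:cacc}
Let $Q$ be a cube and $\rho\ge1$. There is $\chi\colon\Z^d\to[0,1]$, supported in $Q$ and equal to one on $Q^\rho$, with the following property. If $z\cdot(Lz-f)=0$ at every site of $Q$, then
\[\en{\chi z}^2\le C\rho^{-2m}\|z\|_Q^2+C\|f\|_Q\|z\|_Q\,.\]
\end{lemma}
\begin{proof}
Let $\rho_j=2^{-j}\rho$, and let $J$ be the first index with $\rho_J<4m$. For $j<J$ choose $\chi_j$ with values in $[0,1]$, equal to one on $Q^{\rho_j}$ and supported in $Q^{3\rho_j/4}$, such that $|\nabla^k\chi_j|\le C\rho_j^{-k}$ for $k\le m$. Put $\chi_J=1_Q$.

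Fix $j<J$ and let $w=\chi_{j+1}z$. Since $w=z$ within distance $m$ of the support of $\chi_j$,
\[\chi_jw=\chi_jz\,,\qquad\ip{Lw}{\chi_j^2w}=\ip f{\chi_j^2z}\le\|f\|_Q\|z\|_Q\,.\]
Expand $\nabla^m(\chi_jw)$ and $\nabla^m(\chi_j^2w)$ using $\nabla_i(\chi w)=\chi(\cdot+e_i)\nabla_iw+w\nabla_i\chi$. In the difference below, the terms in which both factors carry $m$ derivatives of $w$ cancel. Therefore
\[\big|\en{\chi_jw}^2-\ip{\nabla^mw}{\nabla^m(\chi_j^2w)}\big|\le C(\en w+I)I\,,\qquad I=\sum_{k<m}\rho_j^{k-m}\|\nabla^kw\|\,.\]
Hölder's inequality in Fourier space gives $\|\nabla^kw\|\le\en w^{k/m}\|w\|^{1-k/m}$. So $I\le\delta\en w+C_\delta\rho_j^{-m}\|w\|$ for every $\delta>0$. Taking $\delta$ small we obtain
\[\en{\chi_jz}^2\le\tfrac12\,4^{-m}\en{\chi_{j+1}z}^2+C\rho_j^{-2m}\|z\|_Q^2+\|f\|_Q\|z\|_Q\,.\]
We iterate this, and use $\en{\chi_Jz}^2\le b\|z\|_Q^2$ and $4^{-mJ}\le C\rho^{-2m}$. The claim follows with $\chi=\chi_0$.
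\end{proof}

\subsection{The total force of a set of pins}

If $z=G_Df$, then outside $D$ the function $Lz$ is the force needed to hold $z$ at height zero. Since $\|Lz\|\le\sqrt b\,\en z$, its $\ell^1$-norm on a cube $Q$ is at most $\sqrt{b|Q|}\,\en z$. The next lemma replaces $\sqrt b$ by an arbitrarily small constant, uniformly in $D$.

\begin{lemma}\label{l:force}
For every $\delta>0$ there is $C_\delta$ such that for all cubes $Q$, all $D\subset Q$ and all $f\in\ell^2(D)$, the function $z=G_Df$ satisfies
\[\sum_{x\in Q}|Lz(x)|\le|Q|^{1/2}\big(\delta\en z+C_\delta\|f\|\big)\,.\]
\end{lemma}
\begin{proof}
Let $\kappa\in(0,1)$. Let $K\ge m/\kappa$ be an integer, to be chosen depending on $\kappa$, and let $J=\lceil K^d\kappa^{-3}\rceil$. Fix nested partitions $\mathcal P_0,\dots,\mathcal P_J$ of $\Z^d$, where $\mathcal P_j$ consists of cubes of side $\lceil r_\kappa\rceil K^j$.

If $Q$ is smaller than the cubes of $\mathcal P_J$, then $\|Lz\|\le b\|G_Q\|\,\|f\|$ proves the claim. Otherwise let $\tilde Q$ be the union of the cubes of $\mathcal P_J$ that meet $Q$, so that $|\tilde Q|\le3^d|Q|$. By the Cauchy--Schwarz inequality, a set of at most $C\kappa|Q|$ sites contributes at most $C\sqrt{\kappa|Q|}\,\en z$ to the sum. We call such a set negligible.

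\emph{Step 1: A scale on which the pins are homogeneous}\\
Let $\theta_j(x)$ be the density of $\Z^d\setminus D$ in the cube of $\mathcal P_j$ containing $x$. The differences $\theta_j-\theta_{j+1}$ are orthogonal in $\ell^2(\tilde Q)$, and their sum is bounded by one. So there is $j<J$ with
\[\|\theta_j-\theta_{j+1}\|_{\tilde Q}^2\le|\tilde Q|/J\,.\]
Let $r$ be the side of the cubes in $\mathcal P_j$. Call a cube $q\in\mathcal P_{j+1}$, $q\subset\tilde Q$, sparse if $\theta_{j+1}\le2\kappa$ on $q$, and dense if $\theta_j\ge\kappa$ everywhere on $q$.

A cube that is neither sparse nor dense contributes at least $\kappa^2r^d$ to the squared norm above. Such cubes therefore have total volume at most $K^d|\tilde Q|/(J\kappa^2)\le\kappa|\tilde Q|$, and their union is negligible. The sites of sparse cubes that do not belong to $D$ also form a negligible set. On $D$ we have $Lz=f$, which contributes at most $|Q|^{1/2}\|f\|$.

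\emph{Step 2: The dense cubes}\\
Let $U$ be the union of the dense cubes. Lemma \ref{l:poincare}, applied on their subcubes of side $r$, gives $\|z\|_U\le C_\kappa r^m\en z$. Let $\rho=\kappa Kr\ge m$. The union of the layers $q\setminus q^{2\rho}$ is negligible.

We have $z\cdot(Lz-f)=0$ everywhere, so Lemma \ref{l:cacc} applies in each dense cube $q$. On $q^{2\rho}$ we have $Lz=L(\chi z)$. Summing over $q$,
\begin{align*}
\sum_{q\text{ dense}}\|Lz\|_{q^{2\rho}}^2&\le C\rho^{-2m}\|z\|_U^2+C\|f\|\,\|z\|_U\\
&\le C_\kappa'K^{-2m}\en z^2+C_\kappa'r^m\|f\|\,\en z\,.
\end{align*}
Choose $K$ so that $C_\kappa'K^{-2m}\le\kappa$. Then $r$ is bounded in terms of $\kappa$, and the right-hand side is at most $2\kappa\en z^2+C_\kappa''\|f\|^2$. Altogether,
\[\sum_{x\in Q}|Lz(x)|\le|Q|^{1/2}\big(C\sqrt\kappa\,\en z+C_\kappa'''\|f\|\big)\]
with $C$ independent of $\kappa$. It remains to take $\kappa$ small.
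\end{proof}

\section{Propagation of smallness towards smaller scales}\label{s:decay}

Throughout this section $d>2m$. We measure the size of the interface on scale $R$ by
\[S_R=R^{-m-d/2}\|\phi\|_{Q_R}\,.\]

\begin{theorem}\label{t:decay}
If $F(\e)>0$, there are $a_*,c,C>0$ such that for all finite $\Lambda$ and all integers $R\ge1$
\[\PP_\Lambda(S_R>a_*)\le C\exp(-cR^{d-2m})\,.\]
\end{theorem}

Because of the prefactor $C$, this estimate and the two below need only be proved for large cubes.

\subsection{Small interfaces have many zeros}

\begin{lemma}\label{l:zeros}
If $F(\e)>0$, there are $a,p,c,C>0$ such that for all finite $\Lambda$ and all cubes $Q$ of side $r$
\[\PP_\Lambda\big(\|\phi\|_Q\le ar^{m+d/2},\ |\Zs\cap Q|<pr^d\big)\le C\exp(-cr^{d-2m})\,.\]
\end{lemma}
\begin{proof}
Write $\Omega$ for the event in question and $F=F(\e)$. We will choose, in this order, small numbers $\delta$ and $a$, a large integer $\ell$, and a small number $p$. Then we take $r$ large. We may assume $|Q\setminus\Lambda|<pr^d$, as $\Omega$ is empty otherwise. Let $D=Q\cap\Lambda$. The standard bound on binomial sums gives
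\begin{equation}\label{e:few}
\sum_{A\subset D,\ |A|<pr^d}(\beta\e)^{|A|}\le\exp(\pi(p)r^d)
\end{equation}
for a function $\pi$, depending only on $\beta\e$, with $\pi(p)\to0$ as $p\to0$.

\emph{Step 1: Independent blocks}\\
By the definition of $F$ and Lemma \ref{l:spec} there is a cube $q_0$ of side $\ell\ge2dm/\delta$ with
\[\E\log\Xi_{q_0}\ge\tfrac12F\ell^d\,,\qquad\tr G_{q_0}\ge(G_*-\delta)\ell^d\,.\]
We call its translates by $(\ell+m)\Z^d$ blocks. Distinct blocks are at distance more than $m$, so $L$ does not couple them. Let $B$ be the union of the blocks contained in $D$. For small $p$ and large $r$,
\[|Q\setminus B|\le\Big(\frac{dm}\ell+p\ell^d+\frac{C\ell}r\Big)r^d\le\delta r^d\,.\]
In particular, the nonnegative matrix $G_D-G_B$ has trace at most $(G_*+1)\delta r^d$. Let $\mathcal B$ be the family of blocks in $B$ whose $m$-neighbourhood lies in $Q^{r/4}$. If $\delta$ is small and $r$ is large, these blocks cover at least $3^{-d}r^d$ sites.

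\emph{Step 2: Typical disorder}\\
Outside an event of probability $C\exp(-cr^{d-2m})$ we have
\begin{equation}\label{e:good}
\begin{gathered}
\|G_D\eta\|\le ar^{m+d/2}\,,\qquad\ip\eta{(G_D-G_B)\eta}\le3\sigma^2(G_*+1)\delta r^d\,,\\
\sum_{q\in\mathcal B}\log\Xi_q\ge\tfrac14\,3^{-d}Fr^d\,.
\end{gathered}
\end{equation}
The first two bounds follow from \eqref{e:quad}, since \eqref{e:spec} gives $\|G_D\|\le Cr^{2m}$ and $\tr G_D^2\le Cr^dV(r)=o(r^{d+2m})$. The third follows from Hoeffding's inequality, since the variables $\log\Xi_q$ are i.i.d.\ with values in $[0,\ell^d\log(1+\beta\e)]$.

Fix $\eta$ satisfying \eqref{e:good}, and fix arbitrary heights on $\Lambda\setminus D$. Let $u=h+G_D\eta$ as in \eqref{e:u}. It suffices to prove $\mu_D^u(\Omega)\le\exp(-cr^d)$. Note that $u$ and $h$ vanish on $Q\setminus D$.

\emph{Step 3: The case $\|u\|_Q>2ar^{m+d/2}$}\\
Let $f=-u1_Q/\|u\|_Q$. On $\Omega$ we have $\ip{\phi-u}f\ge ar^{m+d/2}$, and $\ip f{G_Df}\le Cr^{2m}$. By Lemma \ref{l:weights} b) and \eqref{e:few},
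\[\mu_D^u(\Omega)\le\exp\big((\pi(p)-ca^2)r^d\big)\,.\]
This is enough if $p$ is small.

\emph{Step 4: The case $\|u\|_Q\le2ar^{m+d/2}$}\\
Now $\|h\|_Q\le3ar^{m+d/2}$, and $h\cdot Lh=0$ on $Q$. Lemma \ref{l:cacc} with $\rho=r/4$ gives $\en{\chi h}^2\le Ca^2r^d$. Set
\[v=(1-\chi)h+G_B\eta\,,\qquad\Gamma=(D\setminus B)\cap Q^{r/4}\,.\]
Then $v=u$ outside $D$, $v=0$ on $\Gamma$, and $|\Gamma|\le\delta r^d$. Moreover
\[\en{u-v}^2\le2\en{\chi h}^2+2\ip\eta{(G_D-G_B)\eta}\le C(a^2+\delta)r^d\,.\]

Condition $N(u,G_D)$ to vanish on $\Gamma$. Every block $q\in\mathcal B$ is then surrounded by a layer of zeros of width $m$. So the fields on these blocks are independent, with laws $N(G_q\eta,G_q)$. In the sum defining $\Xi_D(u)$ we keep only the sets that consist of $\Gamma$ and of subsets of these blocks. This gives
\[\Xi_D(u)\ge\e^{|\Gamma|}W(\Gamma)\prod_{q\in\mathcal B}\Xi_q\,.\]
By Lemma \ref{l:weights} c) and \eqref{e:good},
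\[\log\Xi_D(u)\ge\Big(\tfrac14\,3^{-d}F-C(a^2+\delta)\Big)r^d\,,\]
where $C$ does not depend on $a,\delta,\ell,p$. We choose $a$ and $\delta$ so that this is at least $3^{-d}Fr^d/8$. Lemma \ref{l:weights} a) and \eqref{e:few} now yield
\[\mu_D^u(\Omega)\le\exp\big((\pi(p)-3^{-d}F/8)r^d\big)\,,\]
which again is enough if $p$ is small.
\end{proof}

\subsection{The response to the random field}

The next estimate holds simultaneously for all $D$. We may therefore use it for a set that depends on $\eta$.

\begin{lemma}\label{l:response}
For every $\delta>0$ there are $c_\delta,C_\delta>0$ such that for all cubes $Q$ of side $R$
\[\PP\Big(\max_{D\subset Q}\|G_D\eta\|>\delta R^{m+d/2}\Big)\le C_\delta\exp(-c_\delta R^{d-2m})\,.\]
\end{lemma}
\begin{proof}
Let $\kappa>0$ and $w=G_Q\eta$. We split $w$ into a bounded part and a part of small energy. By \eqref{e:spec} and \eqref{e:quad} there is $\ell=\ell(\kappa)$ such that
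\[\en{P_\ell w}^2=\ip\eta{P_\ell G_Q\eta}\le\kappa^2R^d\]
outside an event of probability $\exp(-c_\kappa R^{d-2m})$.

Write $(1-P_\ell)w=y+y'$, where $y$ is obtained by truncating each coordinate to $[-T,T]$. The matrix $(1-P_\ell)G_Q$ has norm at most $\ell^{2m}$. So the coordinates of $(1-P_\ell)w$ have variance at most $\sigma^2\ell^{4m}$, and we can fix $T=T(\kappa)$ such that $\E\|y'\|\le\kappa R^{d/2}/2$. The map $\eta\mapsto\|y'\|$ is $\ell^{2m}$-Lipschitz. By Gaussian concentration, $\|y'\|\le\kappa R^{d/2}$ outside an event of probability $\exp(-c_\kappa R^d)$. When both bounds hold, $\en{w-y}\le(1+\sqrt b)\kappa R^{d/2}$.

Now let $D\subset Q$, let $f\in\ell^2(D)$ be a unit vector, and put $z=G_Df$. Then $\en z^2=\ip f{G_Df}\le CR^{2m}$. Since $Lw=\eta$ on $Q$,
\[\ip{G_D\eta}f=\ip\eta z=\ip w{Lz}\le\en{w-y}\,\en z+T\sum_{x\in Q}|Lz(x)|\,.\]
By Lemma \ref{l:force} with $\kappa/T$ in place of $\delta$, this is at most $C\kappa R^{m+d/2}+C_\kappa R^{d/2}$. The claim follows by taking first $\kappa$ small and then $R$ large.
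\end{proof}

\subsection{Iteration over the scales}

Let $Q$ be a cube, and let $D=Q\setminus\Zs$ be the random set of its unpinned sites. Let $h=\phi$ outside $D$ and $Lh=0$ in $D$. By Section \ref{s:weights} we can write
\begin{equation}\label{e:decomp}
\phi=h+G_D\eta+X\,,
\end{equation}
where $X$ has law $N(0,G_D)$ given $\eta$, $\A$ and the heights outside $Q$. The function $h$ vanishes on $\Zs$, so $h\cdot Lh=0$ on all of $Q$.

\begin{proof}[Proof of Theorem \ref{t:decay}]
We first find $a_*$ such that
\begin{equation}\label{e:onestep}
\PP_\Lambda(S_{2R}\le a_*<S_R)\le C\exp(-cR^{d-2m})\,.
\end{equation}
Take $a,p$ from Lemma \ref{l:zeros}. Let $\theta\in(0,\frac12)$ be a constant that we choose below, depending only on $p,d,m$. Put $a_*=a(\theta/4)^{m+d/2}$. Cover $Q_R$ by at most $C\theta^{-d}$ disjoint cubes $q\subset Q_{3R/2}$ of side $r=\lfloor\theta R\rfloor$, and use \eqref{e:decomp} with $Q=Q_{2R}$.

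If $S_{2R}\le a_*$, then $\|\phi\|_q\le ar^{m+d/2}$ for each of these cubes. So on the event $\{S_{2R}\le a_*\}$ the following three statements hold, up to an exceptional event of probability $C\exp(-cR^{d-2m})$:
\begin{itemize}
\item[i)] $|\Zs\cap q|\ge p|q|$ for each $q$, by Lemma \ref{l:zeros};
\item[ii)] $\|G_D\eta\|\le\frac14a_*R^{m+d/2}$, by Lemma \ref{l:response};
\item[iii)] $\|X\|\le\frac14a_*R^{m+d/2}$, by \eqref{e:quad}, as $\tr G_D\le CR^d$ and $\|G_D\|\le CR^{2m}$.
\end{itemize}
Assume $S_{2R}\le a_*$ and i)--iii). Then
\[\|h\|_{Q_{2R}}\le(2^{m+d/2}+1)a_*R^{m+d/2}\,.\]
Let $\chi$ be given by Lemma \ref{l:cacc} for $Q_{2R}$ and $\rho=R/2$, so that $\chi=1$ on $Q_{3R/2}$. By i) we can apply Lemma \ref{l:poincare} to $\chi h$ on each $q$. Summing the squares gives
\[\|h\|_{Q_R}\le C_pr^m\en{\chi h}\le CC_p\theta^m\|h\|_{Q_{2R}}\,.\]
We choose $\theta$ so small that the right-hand side is at most $\frac12a_*R^{m+d/2}$. Together with ii) and iii) this implies $S_R\le a_*$, and \eqref{e:onestep} is proved.

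Since $\phi$ has finite support, $S_{2^kR}\to0$ as $k\to\infty$. If $S_R>a_*$, there is thus some $k\ge0$ with $S_{2^{k+1}R}\le a_*<S_{2^kR}$. Summing \eqref{e:onestep} over $k$ completes the proof.
\end{proof}

\section{Pathwise estimates}\label{s:path}

\subsection{Localization and delocalization}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
We will use Section \ref{s:weights} with $D=\{x\}$. Let $s=1/L(0,0)$ and $u_x=s\big(\eta_x-\sum_{y\ne x}L(x,y)\phi_y\big)$. Given $\eta$ and the other heights, the law of $\phi_x$ is proportional to $g_s(\phi_x-u_x)(\ud\phi_x+\e\delta_0(\ud\phi_x))$. Hence for $x\in\Lambda$ and $M>T>0$
\begin{gather}
\PP_\Lambda(\phi_x=0)\ge\frac{\e g_s(M)}{1+\e g_s(M)}\,\PP_\Lambda(|u_x|\le M)\,,\label{e:site1}\\
\PP_\Lambda(|\phi_x|\le T)\le\PP_\Lambda(|u_x|\le M)+(2T+\e)g_s(M-T)\,.\label{e:site2}
\end{gather}

\emph{Step 1: Proof of part a)}\\
If $\e>\e_c$, then $F(\e)>0$. By translating $\Lambda$ we may assume $x=0$. Since $|\phi_0|\le R^{m+d/2}S_R$, the tail bound follows from Theorem \ref{t:decay} with $R$ a small multiple of $t^{2/(d+2m)}$. The tail bound in turn gives $M$, independent of $\Lambda$ and $x$, with $\PP_\Lambda(|u_x|\le M)\ge\frac12$. The second claim follows from \eqref{e:site1}.

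\emph{Step 2: Proof of part b)}\\
Choose $\e'\in(\e,\e_c)$ and let $\Lambda=Q_N$. The expectation of $(\e'/\e)^{|\A|}$ under $\mu_\Lambda^{\e,\eta}$ is $Z_\Lambda^{\e',\eta}/Z_\Lambda^{\e,\eta}\le Z_\Lambda^{\e',\eta}/Z_\Lambda^{0,\eta}$. Jensen's inequality and $F(\e')=0$ give
\[\log\frac{\e'}\e\sum_{x\in\Lambda}\PP_\Lambda(\phi_x=0)\le\E\log\frac{Z_\Lambda^{\e',\eta}}{Z_\Lambda^{0,\eta}}=o(|\Lambda|)\,.\]
By \eqref{e:site1}, $\sum_{x\in\Lambda}\PP_\Lambda(|u_x|\le M)=o(|\Lambda|)$ for every $M$. We sum \eqref{e:site2} over $x$, and let first $N\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gibbs}]
By Theorem \ref{t:sharp} a), the measures $|Q_N|^{-1}\sum_{x\in Q_N}\PP_{x+Q_{2N}}$ are tight. Every limit point is translation invariant, has the correct marginal for $\eta$, and has finite moments. For a fixed finite $D$ and large $N$, all sets $x+Q_{2N}$ with $x\in Q_N$ contain $D$. So these measures are invariant under resampling the heights in $D$ from $\mu_D^u$. The kernel $\mu_D^u$ depends continuously, in total variation, on finitely many coordinates of $\eta$ and of $\phi$ outside $D$. Hence the invariance passes to the limit, and this is the Gibbs property.
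\end{proof}

\subsection{Tails for the gradient model}

The lower bounds rest on the observation that pinning gains only a bounded free energy per site, and so cannot balance an atypically strong field. A comparison of this kind also underlies the delocalization proof in \cite{KO08}.

\begin{lemma}\label{l:push}
Let $d,m\ge1$ and $\e>0$. There is $K$ such that the following holds. If $\psi\ne0$ is supported in $D\subset\Lambda$ and $s\ge K|D|^{1/2}\en\psi$, then
\[\PP_\Lambda\big(\ip\phi{L\psi}\ge s\big)\ge c\exp\big(-Cs^2/\|\psi\|^2\big)\,.\]
\end{lemma}
\begin{proof}
With $u$ as in \eqref{e:u} we have $\ip u{L\psi}=\ip\eta\psi$. Apply Lemma \ref{l:weights} b) with $f=-1_DL\psi$, for which $\ip f{G_Df}=\en\psi^2$, and sum over $A$. For large $K$ this gives
\[\mu_D^u\big(\ip\phi{L\psi}\le\ip\eta\psi-s\big)\le(1+\beta\e)^{|D|}e^{-K^2|D|/2}\le\tfrac12\,.\]
So the probability in question is at least $\frac12\PP(\ip\eta\psi\ge2s)$.
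\end{proof}

Fix a smooth function on $\R^d$ that is supported in $(-1,1)^d$ and equals one at the origin. Let $\psi_r$ be its dilation by $r\ge1$, restricted to $\Z^d$. Then
\begin{equation}\label{e:bump}
\|\psi_r\|^2\ge cr^d\,,\qquad\en{\psi_r}^2\le Cr^{d-2m}\,,\qquad|L\psi_r|\le Cr^{-2m}\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:gradient}]
Now $m=1$, and $\omega(t)$ is comparable to $t^2/V(t)$. We use two standard estimates for simple random walk \cite[Chapters 4 and 6]{LL10}. The Green's function of $\Z^d$ is comparable to $(1+|x-y|)^{2-d}$. And the walk started at the centre of a Euclidean ball of radius $\rho$ leaves it through any given site with probability at most $C\rho^{1-d}$. Averaging the latter over $\rho\in[R/4,R/2]$ shows that every nonnegative subharmonic function $v$ on $Q_R$ satisfies
\begin{equation}\label{e:mean}
v(0)\le CR^{-d}\sum_{x\in Q_R}v(x)\le CR^{-d/2}\|v\|_{Q_R}\,.
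\end{equation}

\emph{Step 1: Proof of part a)}\\
We may assume $x=0$. By Theorem \ref{t:free} we have $F(\e)>0$, so Theorem \ref{t:decay} applies. Use \eqref{e:decomp} with $Q=Q_R$. The function $G_Q\eta-G_D\eta$ is harmonic in $D$ and equals $G_Q\eta$ outside $D$. By the maximum principle,
\[\max|\phi-h|\le M:=2\max|G_Q\eta|+\max|X|\,.\]
The function $|h|$ is subharmonic in $Q$, because at each site $h$ is harmonic or zero. So \eqref{e:mean} gives $|\phi_0|\le C_1(R+M)$ on the event $\{S_R\le a_*\}$.

The variance of $(G_Q\eta)_x$ is at most $C\sum_{y\in Q}(1+|x-y|)^{4-2d}\le CV(R)$, and the conditional variance of $X_x$ is at most $G_*$. With $R=\lfloor t/(4C_1)\rfloor$, a union bound yields
\begin{align*}
\PP_\Lambda(|\phi_0|\ge t)&\le\PP_\Lambda(S_R>a_*)+\PP_\Lambda\big(M\ge t/(2C_1)\big)\\
&\le C\exp(-ct^{d-2})+Ct^d\exp\big(-ct^2/V(t)\big)\,.
\end{align*}
For large $t$ this is at most $\exp(-c\,\omega(t))$.

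\emph{Step 2: Proof of part b)}\\
We apply Lemma \ref{l:push} with $D=Q_r\subset Q_t$ and with $s\ge t\sum_x|L\psi(x)|$. The event $\ip\phi{L\psi}\ge s$ then implies $\max_{Q_{r+1}}|\phi|\ge t$.

If $d=3$, take $\psi=\psi_r$ and $s=Crt$. By \eqref{e:bump}, the hypothesis of the lemma holds for $r=\lfloor ct\rfloor$ with $c$ small, and $s^2/\|\psi\|^2\le Ct$.

If $d\ge4$, take $\psi=G_{Q_r}(\cdot,0)$. Then $L\psi$ equals one at the origin, is nonpositive elsewhere, and sums to zero. So we can take $s=2t$. Since $\en\psi^2\le G_*$, the hypothesis holds for $r=\lfloor ct^{2/d}\rfloor$ with $c$ small. Comparison with the Green's function of $\Z^d$ by the maximum principle gives $\psi(x)\ge c(1+|x|)^{2-d}$ for $|x|\le cr$. Hence $\|\psi\|^2\ge cV(r)\ge cV(t)$.

In both cases $\PP_\Lambda(\max_{Q_{r+1}}|\phi|\ge t)\ge c\exp(-C\omega(t))$. As $Q_{r+1}$ has at most $Ct^d$ sites, the claim follows.
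\end{proof}

\begin{remark}\label{r:low}
Lemma \ref{l:push} also shows that the assumption $d>2m$ is necessary for localization. Let $d\le2m$, $D=\Lambda=Q_N$ and $\psi=\psi_N$. By \eqref{e:bump} we may take $s=CN^{d/2}$. With probability at least $c$ we then have $\|\phi\|\ge s/\|L\psi_N\|\ge cN^{2m}$. Thus, for every $\e$, the second moment of $\phi_x$ averaged over $x\in Q_N$ is at least $cN^{4m-d}$. For $m=1$ and $d=2$, the divergence of the second moments is due to \cite{KO08}.
\end{remark}

\end{document}
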